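\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\trap}{trap}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Hardness of Learning Two-Hidden-Layer Networks from Queries\\ with Applications to Model Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
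\maketitle

\begin{abstract}
Every ReLU network with one hidden layer can be learned from queries in polynomial time under the Gaussian distribution, while hardness was known only from depth six on. We close this gap, answering a question of Chen, Gollakota, Klivans and Meka. Assuming that Ring-LWE with quasi-polynomial modulus has no quasi-polynomial time algorithm, we show that networks $M(x)=w^T\phi(\W\phi(\A x))$ of size $N$ cannot be learned in polynomial time, or even in time $\exp(\log^c N)$ for any $c<4/3$. The learner may query arbitrary points, receives exact answers, and is given the innermost matrix $\A$. It still cannot improve on the squared loss of the zero function by any constant. Furthermore, if the output is thresholded, the lower bound survives a random perturbation of all the weights, so hard-label extraction is intractable even for networks in general position. Our proof splits the domain of a lattice-based pseudorandom function into few zero sets of low-degree polynomials, and turns any such partition into a network that reveals at most one value of the function per query.
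\end{abstract}

\section{Introduction}

Suppose that we may evaluate an unknown function $M:\R^n\to\R$ at points of our choosing, and that we wish to predict its value at a fresh random point. When $M$ is a neural network this task is called \emph{model extraction}. Jayaram, Woodruff and Zhang \cite{JWZ20} studied a first step towards it, \emph{span recovery}. They showed that, under conditions on the weights, polynomially many queries reveal at least half of the row span of the innermost matrix $\A$ of a deep ReLU network, and approximately all of it for a smooth network with thresholded output. In this work we ask how deep a network can be before queries no longer suffice to learn it. We follow the standard convention of measuring error under the Gaussian distribution.

For one hidden layer the answer is known. Milli et al.\ \cite{MSDH19} recover the weights when they are linearly independent, and Chen, Klivans and Meka \cite{CKM21} learn \emph{every} one-hidden-layer ReLU network in polynomial time. Daniely and Granot \cite{DG23} handle two hidden layers under additional assumptions, which include general position and a first layer no wider than the input. For deeper networks there are attacks that work well in experiments \cite{RK20,CJM20,CCH24}. Carlini et al.\ \cite{CCH25} extended these to the \emph{hard-label} setting, in which only the predicted class is revealed. Ito, Miura and Todo \cite{IMT25} pointed out that an assumption behind this attack deteriorates as the depth grows.

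Most lower bounds concern random examples. Daniely and Vardi \cite{DV21} proved cryptographic hardness under the Gaussian distribution for three nonlinear layers, and Daniely, Srebro and Vardi \cite{DSV23} made this robust to perturbations of the weights. Chen, Gollakota, Klivans and Meka \cite{CGKM22} reached two hidden layers, and Qian \cite{Qia26} recently gave a lattice-based result for two hidden layers and examples on a finite grid. For queries, Jagielski et al.\ \cite{JCB20} showed that a tiny hidden bump defeats exact extraction, but such a bump does not affect the average error. The strongest result we know of for Gaussian error is again from \cite{CGKM22}. It gives hardness at depth six under the decisional Diffie--Hellman assumption, and at a constant depth under LWE. That paper asks to close the gap to \cite{CKM21}, and notes the connection to the long-standing problem of finding the shallowest pseudorandom functions.

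There are two obstacles. First, a learner with exact real-valued answers can locate the points where a neuron switches, and read off weights from the change in the gradient. The reduction in \cite{CGKM22} spends two layers on converting real inputs to bits and on hiding these transitions. Second, the pseudorandom function itself takes several more layers to evaluate. We have two layers for everything.

\subsection{Our Contributions}

We show that two hidden layers are already hard. Together with \cite{CKM21}, this determines the depth at which query learning becomes intractable, under a standard lattice assumption. Below, $\phi$ is the ReLU, and a network has size $N$ if its input dimension, widths and weights are at most $N$.

\paragraph{Theorem \ref{thm:main} (informal)}{\it
Assume that Ring-LWE with quasi-polynomial modulus cannot be solved in quasi-polynomial time, and fix $c<4/3$ and $\eps>0$. No algorithm running in time $\exp(\log^cN)$ can learn networks
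\[M(x)=w^T\phi(\W\phi(\A x))\]
of size $N$ with $\E[M^2]\le1$ to squared loss $1-\eps$, even given $\A$ and exact value queries to $M$.}
\vspace{.1in}

The networks have no biases, as in \cite{JWZ20}. Since $\A$ is given away, the theorem shows that span recovery, and even exact recovery of the whole first layer, does not lead to model extraction in general.

Our next result concerns classifiers. One might hope that hard instances are degenerate, and that a general position assumption would restore efficient extraction. For hard labels this is false.

\paragraph{Theorem \ref{thm:smooth} (informal)}{\it
Under the same assumption, no algorithm running in time $\exp(\log^cN)$ can learn the classifier $\sign(M(x))$ from queries with error below $1/2-\eps$, where $M$ has two hidden layers and size $N$. This holds even if every weight and bias of $M$ is first perturbed by random noise of magnitude $N^{-5}$.}
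\vspace{.1in}

In fact the learner may see $\phi(M(x))$. This is the architecture of \cite{DSV23}, whose smoothed lower bound is for random examples and rests on a different assumption.

Our proofs avoid the need for a shallow pseudorandom function of polynomial size. It is enough to represent a pseudorandom function on $b$ bits by a network of size $2^{o(b)}$, and we achieve size $2^{b^{3/4+\delta}}$ for any $\delta>0$. There are two new steps. Theorem \ref{thm:compile} shows that if the domain of a Boolean function $F$ splits into few zero sets of low-degree polynomials, with $F$ constant on each, then some two-hidden-layer network equals a public function times one value of $F$ at \emph{every} real input. Theorem \ref{thm:partition} supplies such a partition for the Ring-LWE function of Banerjee, Peikert and Rosen \cite{BPR12}. Both steps are unconditional. We do not know whether plain LWE suffices, or whether two hidden layers can be learned in quasi-polynomial time.

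\section{Preliminaries}

\paragraph{Notation}
We write $\phi(u)=\max\{u,0\}$, applied coordinate-wise, and $\clip(u)=\phi(u)-\phi(u-1)\in[0,1]$. We let $\sign(u)=1$ for $u>0$ and $\sign(u)=-1$ otherwise. Logarithms are base $2$. A two-hidden-layer network is a function
\[M(x)=w^T\phi\big(\W\phi(\A x+a)+a'\big)+a'' ,\]
and it is \emph{bias-free} if $a,a',a''$ vanish. It has \emph{size at most $N$} if the input dimension and both widths are at most $N$, and every parameter is a multiple of $1/2$ in $[-N,N]$.

\paragraph{Query Learning}
A learner is a randomized algorithm that is given $N$ and the dimensions of the network. It may query any rational point and receives the exact answer. Its hypothesis $h$ can be any program, and the time bound covers both learning and evaluating $h$. We treat Gaussian samples as exact reals. In our reductions their digits can be generated on demand, which changes all probabilities by $o(1)$.

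\paragraph{Ring-LWE}
Let $\lambda$ be a power of two, $R=\Z[X]/(X^\lambda+1)$ and $R_Q=R/QR$. Let $\chi$ be the distribution on $R$ whose coefficients are independent discrete Gaussians of width $\sqrt\lambda$, conditioned to lie in $[-\lambda,\lambda]$.

\begin{assumption}\label{ass}
For every integer $C_0\ge1$ the following holds. Put $b=(\log\lambda)^{C_0}$, and let $Q$ be the product of the first $3b$ primes that are $1$ modulo $2\lambda$. Draw $s,e_j\sim\chi$ and uniform $a_j\in R_Q$ independently. No algorithm running in time $2^{O(b)}$ distinguishes the $2^b$ pairs $(a_j,a_js+e_j)$ from uniform pairs with advantage at least $1/\lambda$ for all large $\lambda$.
\end{assumption}

This is the usual small-secret form of Ring-LWE \cite{LPR13}. Both the modulus and the running time are quasi-polynomial in $\lambda$, whereas the best known attacks in this regime take time $\exp(\lambda^{1-o(1)})$. For suitable Gaussian errors and any modulus, Ring-LWE is as hard as worst-case problems on ideal lattices under quantum reductions \cite{PRS17}. We use only that $\chi$ is efficiently samplable and has small coefficients.

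\section{Two-Hidden-Layer Networks with ReLU Activations}\label{sec:relu}

Fix integers $k\ge2$ and $m\ge2$, with $m$ a power of two, and let $b=k\log m$. We consider functions of a word $z\in[m]^k$. Such a function has \emph{degree at most $r$} if it is a sum of functions that each depend on at most $r$ of the $k$ symbols. A product of functions of degrees $r$ and $r'$ has degree at most $r+r'$.

\begin{definition}
Let $r,T\ge1$ be integers. An \emph{$(r,T)$-partition} for $F:[m]^k\to\{\pm1\}$ is a list of functions $P_1,\dots,P_T:[m]^k\to\{0,1,\dots,T\}$ of degree at most $r$, whose zero sets partition $[m]^k$, such that $F$ is constant on each zero set. Empty zero sets are allowed.
\end{definition}

We first turn partitions into networks. We then construct partitions for a class of functions that contains a pseudorandom one. Proofs omitted here are in Appendix \ref{app:relu}.

\subsection{From Partitions to Networks}

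A \emph{partial word} $\alpha$ assigns symbols $\alpha_t\in[m]$ to the positions $t$ in a set $S\subseteq[k]$. We write $|\alpha|=|S|$, and let $\one_\alpha(z)$ indicate that $z$ agrees with $\alpha$. There are at most $(km+1)^r$ partial words with $|\alpha|\le r$. Set $\Lambda=2^rT(km+1)^r$.

\begin{lemma}\label{lem:expand}
Every $P:[m]^k\to\{0,\dots,T\}$ of degree at most $r$ can be written as $\sum_{|\alpha|\le r}c_\alpha\one_\alpha$ with integers $c_\alpha$ satisfying $\sum|c_\alpha|\le\Lambda$.
\end{lemma}
\begin{proof}
For $\alpha$ defined on $S$, let $c_\alpha=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}P(z^{S'})$, where $z^{S'}$ equals $\alpha$ on $S'$ and $1$ elsewhere. M\"obius inversion gives $P=\sum_\alpha c_\alpha\one_\alpha$. If $|S|>r$, then each summand of $P$ ignores some position in $S$, so $c_\alpha=0$. Otherwise $|c_\alpha|\le2^rT$.
\end{proof}

The input of our network is a matrix $x\in\R^{k\times m}$. It encodes the word $\pi(x)$ whose $t$-th symbol is the index of the largest entry in row $t$, with ties going to the first index. If $x$ has i.i.d.\ Gaussian entries, then $\pi(x)$ is exactly uniform.

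Suppose we know the approximate value of the largest entry in each row, and that the other entries are well below it. Then $\one_\alpha(\pi(x))$ is the indicator of a single halfspace, so the first layer can compute it. We enumerate these approximate values at a cost of $b^{O(k)}$, which will be far smaller than $m^k$.

Formally, let $K=b^6$, $K'=mK^3$ and $\Theta=\{-K^2,\dots,K^2-1\}^k$. The trapezoid
\[\trap(u)=\clip(K'u)-\clip(K'u-K'+1)\]
takes values in $[0,1]$, vanishes outside $(0,1)$, and equals $1$ on $[1/K',1-1/K']$. For $\theta\in\Theta$ write $u_{t,j}=Kx_{t,j}-\theta_t$, and define
\begin{align*}
G_\theta(x)&=\sum_{t=1}^k\Big(1-\sum_{j}\trap(u_{t,j})+2\sum_{j<j'}\clip(u_{t,j}+u_{t,j'}+k+1)\Big),\\
f_{\alpha,\theta}(x)&=\clip\Big(1+\sum_{t\in S}u_{t,\alpha_t}\Big).
\end{align*}
Both are computed by one hidden layer. We call $x$ \emph{good} if $\|x\|_\infty<K$ and $G_\theta(x)=0$ for some $\theta\in\Theta$.

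\begin{lemma}\label{lem:encode}
\begin{enumerate}
\item[(a)] $G_\theta(x)\ge0$ for all $x$ and $\theta$.
\item[(b)] For each $x$, at most one $\theta$ has $G_\theta(x)<1$. For this $\theta$, we have $f_{\alpha,\theta}(x)=\one_\alpha(\pi(x))$ for all $\alpha$.
\item[(c)] If the entries of $x$ are i.i.d.\ $\mathcal N(0,\sigma^2)$ with $K^{-1/2}\le\sigma\le K^{1/2}$, then $x$ is good with probability $1-O(1/b)$.
\end{enumerate}
\end{lemma}

As in \cite{DV21}, we switch neurons off with a public penalty wherever the encoding is inexact. The partition lets us do this inside the second layer. A neuron testing whether a nonnegative integer is zero is either off or equal to a public function, so its transitions carry no extra information.

\begin{theorem}\label{thm:compile}
There are an integer $N$ with
\begin{equation}\label{eq:size}
\log N=O\big(\log T+r\log(km)+k\log b\big)
\end{equation}
and a function $\Psi:\R^{k\times m}\to[0,1]$, both depending only on $k,m,r,T$, with the following properties. The function $\Psi$ is computable in time polynomial in $N$ and the input length, and equals $1$ on good inputs. For every $F$ with an $(r,T)$-partition:
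\begin{enumerate}
\item[(a)] $M_F(x)=\Psi(x)F(\pi(x))$ is a two-hidden-layer network of size at most $N$.
\item[(b)] $\overline M_F(x_0,x)=|x_0|M_F(x/x_0)$, extended by $0$ at $x_0=0$, is a bias-free two-hidden-layer network of size at most $N$. Its first matrix $\A$ is explicit and depends only on $k,m,r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Expand $P_e=\sum_\alpha c_{e,\alpha}\one_\alpha$ by Lemma \ref{lem:expand}, and put $P_{e,\theta}=\sum_\alpha c_{e,\alpha}f_{\alpha,\theta}$. Then $|P_{e,\theta}(x)|\le\Lambda$ for all $x$. Define
\[\Psi(x)=\sum_{\theta\in\Theta}\phi\big(1-(\Lambda+1)G_\theta(x)\big).\]
By Lemma \ref{lem:encode}, $\Psi$ takes values in $[0,1]$ and equals $1$ on good inputs. We claim that for every $x$,
\begin{equation}\label{eq:gate}
\phi\big(1-P_{e,\theta}(x)-(\Lambda+1)G_\theta(x)\big)=\one[P_e(\pi(x))=0]\cdot\phi\big(1-(\Lambda+1)G_\theta(x)\big).
\end{equation}
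If $G_\theta(x)\ge1$, both sides vanish. Otherwise $P_{e,\theta}(x)=P_e(\pi(x))$ is a nonnegative integer. If it is zero the two sides coincide, and if it is at least one they both vanish.

Multiply \eqref{eq:gate} by the value of $F$ on the $e$-th zero set (any sign if that set is empty), and sum over $e$ and $\theta$. The right side becomes $\Psi(x)F(\pi(x))$. The left side is a network with $T|\Theta|$ neurons in the second layer and $O(|\Theta|(km^2+(km+1)^r))$ in the first. Its parameters are integers of magnitude $\poly(\Lambda,K,m)$. Since $|\Theta|=b^{O(k)}$, this proves (a).

For (b), each pre-activation in the second layer is a constant plus an integer combination of terms $\clip(a\cdot x+a_0)$, where the pairs $(a,a_0)$ come from a fixed list. With $v=a\cdot x+a_0x_0$ we have
\[|x_0|\clip(v/x_0)=\tfrac12\big(|v|-|v-x_0|+|x_0|\big).\]
Each absolute value on the right is a sum of two bias-free ReLUs in $(x_0,x)$, and the constant term becomes a multiple of $|x_0|$. Since $|x_0|\phi(p)=\phi(|x_0|p)$, we obtain a bias-free network that equals $\overline M_F$ for $x_0\ne0$. It vanishes at $x_0=0$ by continuity, because $|M_F|\le1$.
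\end{proof}

\subsection{Partitions for Rounded Sums}

A \emph{counter} is a function $\ell(z)=\sum_{t=1}^k\ell^{(t)}(z_t)$ with each $\ell^{(t)}:[m]\to\{0,1\}$. We consider functions of the form
\begin{equation}\label{eq:rounded}
F(z)=(-1)^{\lfloor(g_1(z)+\dots+g_q(z))/2^{L-1}\rfloor},
\end{equation}
where $q\ge2$ and each $g_u:[m]^k\to\{0,\dots,2^L-1\}$ is an arbitrary function of $d$ counters of its own.

A function of a counter can have degree $k$. If the counter is confined to a short window, however, interpolation gives low degree. This idea underlies the probabilistic polynomials of \cite{AW15}. We cannot afford any error, since the learner might find the exceptional inputs. We therefore cover the \emph{entire} domain by cells on which all the counters are confined at once. The number of cells is controlled by a multiplicative weights argument, in the style of \cite{HR10}.

\begin{lemma}\label{lem:windows}
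Let $\ell_1,\dots,\ell_U$ be counters, let $1\le\Delta\le k$ be an integer, and put $H=1+\lfloor k^2\ln m/(2\Delta^2)\rfloor$. Then $[m]^k$ can be partitioned into at most $(U(k+1)+1)^H$ cells such that:
\begin{enumerate}
\item[(a)] for each cell there are $v_1,\dots,v_U\in\{0,\dots,k\}$ with $|\ell_i-v_i|\le\Delta$ on the cell, for all $i$;
\item[(b)] each cell is the common zero set of at most $HU$ integer-valued functions of degree at most $2\Delta+1$ and magnitude at most $(2k)^{2\Delta+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a tree whose leaves are the cells. Each internal node carries a subset of $[m]^k$ and a product distribution $\mu$ on $[m]^k$. The root carries $[m]^k$ and the uniform distribution. At an internal node, put $v_i=\lfloor\E_\mu\ell_i\rfloor$ and
\[Z_i(z)=\prod_{j=-\Delta}^{\Delta}(\ell_i(z)-v_i-j).\]
Thus $Z_i$ vanishes exactly when $\ell_i$ is in its window. One child is a leaf, obtained by imposing $Z_1=\dots=Z_U=0$. For each $i$ and each $y\in\{0,\dots,k\}$ with $|y-v_i|>\Delta$ there is an internal child, obtained by imposing $Z_1=\dots=Z_{i-1}=0$ and $\ell_i-y=0$. The children partition their parent, and we discard the empty ones.

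The child $(i,y)$ receives the distribution
\[\mu'(z)=\mu(z)\,\frac{\exp(\eta(\ell_i(z)-\E_\mu\ell_i))}{\E_\mu\exp(\eta(\ell_i-\E_\mu\ell_i))},\]
where $\eta=\pm4\Delta/k$ has the sign of $y-\E_\mu\ell_i$. This is again a product distribution. By Hoeffding's lemma the denominator is at most $\exp(k\eta^2/8)$. Since $|y-\E_\mu\ell_i|\ge\Delta$, every $z$ in the child satisfies
\[\ln\frac{\mu'(z)}{\mu(z)}\ge|\eta|\Delta-\frac{k\eta^2}{8}=\frac{2\Delta^2}{k}.\]
The probability of $z$ starts at $m^{-k}$ and never exceeds $1$. Hence internal nodes have depth at most $H-1$, and leaves have depth at most $H$. Each step has at most $U(k+1)+1$ branches and imposes at most $U$ equations of the stated kind.
\end{proof}

The other difficulty is that the summands in \eqref{eq:rounded} have $L$ bits, and $2^L$ will be larger than the whole domain. The next lemma replaces the rounding by equations between small numbers. It combines the decomposition of a threshold into exact thresholds \cite{HP10} with an enumeration of carries; see \cite{CFL83,CW19} for related uses of small equations and sums of squares.

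\begin{lemma}\label{lem:carries}
Let $J=\lceil\sqrt L\rceil$ and $B=2^J$. The box $\{0,\dots,2^L-1\}^q$ can be partitioned into at most $4Lq^{2J+3}$ classes, on each of which $\lfloor(g_1+\dots+g_q)/2^{L-1}\rfloor$ is constant. Each class is the solution set of $2J$ equations of the form $\sum_u\gamma(g_u)=a$, where $\gamma$ takes values in $\{0,\dots,B-1\}$ and $a\in\{0,\dots,qB\}$.
\end{lemma}

\begin{theorem}\label{thm:partition}
For every integer $1\le\Delta\le k$, every function of the form \eqref{eq:rounded} has an $(r,T)$-partition with $r=2(2\Delta+1)d$ and
\[\log T=O\Big(\Big(1+\frac{k^2\log m}{\Delta^2}\Big)\log(qdk)+\sqrt L\log q+\Delta d\log k\Big).\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:windows} to all $U=qd$ counters, and fix a cell. For $y$ in the window of $\ell_i$, consider the Lagrange polynomial
\[I_{i,y}(z)=\prod_{y'\ne y,\ |y'-v_i|\le\Delta}\frac{\ell_i(z)-y'}{y-y'} .\]
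It equals $\one[\ell_i(z)=y]$ on the cell. On all of $[m]^k$ it has degree at most $2\Delta$ and magnitude at most $(2k)^{2\Delta}$. It is integer-valued, since up to sign it is a product of two binomial coefficients with integer arguments.

Let $\gamma$ be as in Lemma \ref{lem:carries}. Then $\gamma(g_u(z))$ is a function of $d$ counters. Interpolating in each of them, it agrees on the cell with an integer-valued function of degree at most $2\Delta d$ and magnitude at most $B((2\Delta+1)(2k)^{2\Delta})^d$.

Now split each cell according to the class of $(g_1(z),\dots,g_q(z))$. The function $F$ is constant on each resulting part. A part is the common zero set of the equations of its cell and the $2J$ interpolated equations of its class. Let $P$ be the sum of the squares of these at most $HU+2J$ functions. Its zero set is the part, its degree is at most $r$, and its values are integers between $0$ and
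\[(HU+2J)\Big(2qB\big((2\Delta+1)(2k)^{2\Delta+1}\big)^d\Big)^2.\]
There are at most $(U(k+1)+1)^H\cdot4Lq^{2J+3}$ parts. Take $T$ to be the larger of these two bounds, and pad the list with the constant function $1$.
\end{proof}

\subsection{The Reduction from Ring-LWE}

Fix an integer $C\ge1$, and set
\[\kappa=\log\lambda,\qquad\beta=\kappa^C,\qquad m=2^\beta,\qquad k=\beta^3,\qquad b=\beta^4,\qquad L=3b.\]
We identify $[m]^k$ with $\{0,1\}^b$, and write $z[j]$ for the $j$-th bit of $z$. Let $Q$ be the modulus in Assumption \ref{ass} for $C_0=4C$. Following \cite{BPR12}, the key consists of a uniform $a\in R_Q$ and independent $s_1,\dots,s_b\sim\chi$, and we let
\[y(z)=a\prod_{j=1}^bs_j^{z[j]}\in R_Q.\]
For $y\in R_Q$, let $\tau(y)\in\R/\Z$ be its constant coefficient divided by $Q$. The polynomial $X^\lambda+1$ has $\lambda$ distinct roots modulo each prime factor of $Q$. So $R_Q$ is a product of $q=3b\lambda$ prime fields $\mathbb F_{p_u}$, and we write $y^{(u)}$ for the components of $y$. Since $\tau$ is additive, there are functions $\tau_u:\mathbb F_{p_u}\to[0,1)$ with $\tau(y)=\sum_u\tau_u(y^{(u)})$ modulo $1$. We define $F$ by \eqref{eq:rounded}, with
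\[g_u(z)=\lfloor2^L\tau_u(y(z)^{(u)})\rfloor.\]
Up to truncation error, $F(z)$ records which half of the circle contains $\tau(y(z))$. As in \cite{BPR12}, discrete logarithms turn the product in each field into a sum. This gives the following.

\begin{lemma}\label{lem:structure}
For all large $\lambda$ and every key, $F$ has an $(r,T)$-partition with $r=O(\beta^2\kappa)$ and $\log T=O(\beta^3\kappa)$, where $r$ and $T$ do not depend on the key. The right side of \eqref{eq:size} is then $O(\kappa^{3C+1})$.
\end{lemma}

The next lemma is the security argument of \cite{BPR12}. We include a proof for our parameters in the appendix.

\begin{lemma}\label{lem:prf}
Under Assumption \ref{ass}, no algorithm running in time $2^{O(b)}$ distinguishes the truth table of $F$ from a uniformly random table with constant advantage for all large $\lambda$.
\end{lemma}

Pseudorandom functions cannot be predicted \cite{Val84}, and we need this in the following form. Let $\xi$ be an efficiently samplable test point that determines a uniformly distributed word $z(\xi)$. A \emph{predictor} runs in time $2^{O(b)}$, reads at most $2^{o(b)}$ entries of a table $F$, and outputs a function $\bar h(\xi)\in[-1,1]$ that can be evaluated in time $2^{O(b)}$ without $F$.

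\begin{framed}
\noindent\textbf{Algorithm 1:} Distinguishing with a Predictor\\
\textbf{Input:} a table $F:[m]^k\to\{\pm1\}$.
\begin{enumerate}
\item Run the predictor on $F$ to obtain $\bar h$.
\item Draw independent test points $\xi,\xi'$, and set $Y=\bar h(\xi)F(z(\xi))\cdot\bar h(\xi')F(z(\xi'))$.
\item Accept with probability $(1+Y)/2$.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:predict}
Under Assumption \ref{ass}, for any constants $\eps,\delta>0$, no predictor achieves $\E_\xi[\bar h(\xi)F(z(\xi))]\ge\delta$ with probability at least $\eps$ for all large $\lambda$.
\end{lemma}
\begin{proof}
Run Algorithm 1, using the value $0$ if any computation exceeds its bounds. For the keyed function $F$, the expectation of $Y$ is the expected square of the correlation, so it is at least $\eps\delta^2$. For a random table, $F(z(\xi'))$ is a fresh random sign unless that entry was read by the predictor or $z(\xi')=z(\xi)$. These events have probability $2^{o(b)-b}$, so $\E Y=o(1)$. This contradicts Lemma \ref{lem:prf}.
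\end{proof}

We can now prove our main result. The reduction never constructs the partition or the network. It only needs them to exist.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass} holds, and let $c<4/3$ and $\eps>0$ be constants. There is no algorithm running in time $\exp(\log^cN)$ with the following guarantee. For every bias-free network $M(x)=w^T\phi(\W\phi(\A x))$ of size at most $N$ with $\E[M^2]\le1$, given $\A$ and exact value queries to $M$, it outputs with probability at least $\eps$ a hypothesis $h$ with
\[\E_{x\sim\mathcal N(0,I)}\big[(h(x)-M(x))^2\big]\le1-\eps.\]
\end{theorem}
\begin{proof}
Suppose such a learner exists. We may assume $c>1$. Choose $C$ with $c(3C+1)<4C$, and let $M=\overline M_F$ be the network given by Lemma \ref{lem:structure} and Theorem \ref{thm:compile}(b). Since $|M(x_0,x)|\le|x_0|$, we have $\E[M^2]\le1$. Since $\log N=O(\kappa^{3C+1})$ and $b=\kappa^{4C}$, the learner runs in time $2^{o(b)}$. We can write down $\A$, and we can answer each query exactly by evaluating $\Psi$ and reading at most one entry of $F$.

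Let $\xi=(x_0,x)$ be standard Gaussian, so that $z(\xi)=\pi(x/x_0)$ is uniform. Choose a constant $B_0$ with $\E[x_0^2\one[|x_0|>B_0]]\le\eps/4$. Let $\mathcal E$ be the event that $|x_0|\le B_0$ and $x/x_0$ is good. Given $x_0$, the entries of $x/x_0$ have standard deviation $1/|x_0|$, which lies in $[K^{-1/2},K^{1/2}]$ with probability $1-o(1)$. By Lemma \ref{lem:encode}(c), $\E[x_0^2\one_{\mathcal E}]\ge1-\eps/2$ for large $\lambda$.

Let $h'$ be $h/|x_0|$ truncated to $[-1,1]$. On $\mathcal E$ we have $M=|x_0|F(z(\xi))$, and hence
\[(h-M)^2\ge x_0^2\big(h'-F(z(\xi))\big)^2\ge x_0^2\big(1-2h'F(z(\xi))\big).\]
If the learner succeeds, taking expectations gives $\E[\one_{\mathcal E}x_0^2h'F(z(\xi))]\ge\eps/4$. So $\bar h=\one_{\mathcal E}x_0^2h'/B_0^2$ contradicts Lemma \ref{lem:predict}.
\end{proof}

We remark that other assumptions can be used. By \cite{BT94}, an $\mathsf{ACC}^0$ function on $b$ bits depends only on the value of one integer polynomial $p$ of degree $\polylog b$ and magnitude $2^{\polylog b}$. The functions $(p-v)^2$ form a partition, and taking $k=\log m=\sqrt b$ in \eqref{eq:size} gives $\log N=\sqrt b\polylog b$. Thus Theorem \ref{thm:main}, and likewise Theorem \ref{thm:smooth} below, hold for every $c<2$ if $\mathsf{ACC}^0$ contains subexponentially secure pseudorandom functions. A candidate is given in \cite{BIP18}.

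\section{Networks with Thresholding and Perturbed Weights}\label{sec:smooth}

In this section the output passes through a threshold, and all parameters are perturbed. A \emph{$\rho$-perturbation} adds a number in $[-\rho,\rho]$ to every weight and bias, including those that are zero. This destroys the exact identity \eqref{eq:gate}, so an active neuron may now reveal secret information.

We follow an idea of \cite{DSV23}: the neurons that depend on the secret are either all off, or they force the output to be negative. With queries, this must hold on the whole input space, including far from the origin where the noise is amplified. We therefore add the penalty
\[D(x)=\sum_{t,j}\big(\phi(x_{t,j}-K)+\phi(-x_{t,j}-K)\big).\]
Given an $(r,T)$-partition for $F$, replace $P_e$ by the constant $1$ whenever $F=1$ on its zero set. Now $F(z)=-1$ exactly when some $P_e$ vanishes at $z$. With $P_{e,\theta}$ as in the proof of Theorem \ref{thm:compile}, define
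\begin{gather*}
p_\theta=2-9(\Lambda+1)G_\theta-D,\qquad p_{e,\theta}=p_\theta+6-9P_{e,\theta},\\
M=-1+\sum_\theta\phi(p_\theta)-\sum_{e,\theta}\phi(p_{e,\theta}).
\end{gather*}
This is a two-hidden-layer network whose size is at most some $N\ge\max\{16,K\}$ satisfying \eqref{eq:size}. We call the neurons $p_{e,\theta}$ \emph{secret}. The architecture, the first layer and the neurons $p_\theta$ do not depend on $F$. The proofs of the next two results are in Appendix \ref{app:smooth}.

\begin{proposition}\label{prop:robust}
Let $\widehat M$ be any $N^{-5}$-perturbation of $M$, and let $\widehat M_0$ be $\widehat M$ with its secret neurons deleted. Then for every $x\in\R^{k\times m}$,
\[\phi(\widehat M(x))=\one[F(\pi(x))=1]\cdot\phi(\widehat M_0(x)).\]
Moreover, $\widehat M_0(x)>0$ for every good $x$.
\end{proposition}

For each $N$, fix any distribution $\mathcal D_N$ on the rationals in $[-N^{-5},N^{-5}]$ that can be sampled in $\poly(N)$ time. Examples are uniform noise and truncated Gaussian noise, to any polynomial number of bits.

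\begin{theorem}\label{thm:smooth}
Suppose Assumption \ref{ass} holds, and let $c<4/3$ and $\eps>0$ be constants. There is no algorithm running in time $\exp(\log^cN)$ with the following guarantee. Let $M$ be any two-hidden-layer network of size at most $N$, and obtain $\widehat M$ by adding independent noise from $\mathcal D_N$ to each parameter. Given the first layer of $\widehat M$ and exact queries to $\phi(\widehat M(x))$, the algorithm outputs, with probability at least $\eps$ over the noise and its own coins, a $\{\pm1\}$-valued hypothesis $h$ with
\[\Pr_{x\sim\mathcal N(0,I)}\big[h(x)\ne\sign(\widehat M(x))\big]\le\tfrac12-\eps.\]
In particular, no such algorithm exists with hard-label queries to $\sign(\widehat M(x))$.
\end{theorem}

\appendix

\section{Missing Proofs from Section \ref{sec:relu}}\label{app:relu}

\begin{proof}[Proof of Lemma \ref{lem:encode}]
Let $V_t$ be the $t$-th summand of $G_\theta$, and let $\nu$ be the number of indices $j$ with $u_{t,j}\in(0,1)$. The trapezoids sum to at most $\nu$. Each pair among these $\nu$ indices has its clip term equal to $1$. Hence
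\[V_t\ge1-\nu+\nu(\nu-1)=(\nu-1)^2,\]
which proves (a).

Suppose $G_\theta(x)<1$. Then every $V_t<1$, so each row has exactly one index $j$ with $u_{t,j}\in(0,1)$. No pair term in the row equals $1$, since that would give $V_t\ge2$. Therefore $u_{t,j'}<-k$ for all $j'\ne j$. It follows that $j=\pi(x)_t$ and $\theta_t=\lfloor Kx_{t,j}\rfloor$, so $x$ determines $\theta$. If $\alpha$ agrees with $\pi(x)$, then $\sum_{t\in S}u_{t,\alpha_t}\ge0$ and $f_{\alpha,\theta}(x)=1$. Otherwise the sum is less than $-k+(k-1)=-1$, and $f_{\alpha,\theta}(x)=0$. This proves (b).

For (c), consider three conditions:
\begin{enumerate}
\item[(i)] $\|x\|_\infty<K$;
\item[(ii)] no $Kx_{t,j}$ is within $1/K'$ of an integer in $[-K^2,K^2]$;
\item[(iii)] in each row of $Kx$, the two largest entries differ by at least $k+3$.
\end{enumerate}
If they hold, take $\theta_t=\lfloor K\max_jx_{t,j}\rfloor$. In each row, the largest $u_{t,j}$ lies in $[1/K',1-1/K']$ and the others are at most $-k-2$. So one trapezoid equals $1$, all other trapezoids and all pair terms vanish, and $G_\theta(x)=0$.

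The expected maximum magnitude of $m$ standard Gaussians is at most $\omega=\sqrt{2\ln(2m)}$. By Markov's inequality, (i) fails with probability at most $k\sigma\omega/K\le k\omega/\sqrt K$. Each $Kx_{t,j}$ has density at most $1$, so (ii) fails with probability $O(kmK^2/K')=O(k/K)$.

For (iii), divide a row by $\sigma$, and condition on the position of its maximum and on all its other entries. If the largest of these others is $v$, then the maximum is a standard Gaussian conditioned to exceed $v$. By the Mills ratio bound, its density is at most $1+|v|$. Since $\E|v|\le\omega$, condition (iii) fails in some row with probability at most $k(k+3)(1+\omega)/(K\sigma)$. As $K\sigma\ge\sqrt K=k^3\log^3m$, the three failure probabilities sum to $O(1/b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:carries}]
For $0\le j\le L$, define
\[X_j=\sum_u\lfloor g_u/2^j\rfloor,\qquad \mathcal I_j=\big[\,2^jX_j,\ 2^jX_j+q(2^j-1)\,\big].\]
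Since $0\le X_j-2X_{j+1}\le q$, we have $\{\sum_ug_u\}=\mathcal I_0\subseteq\mathcal I_1\subseteq\dots\subseteq\mathcal I_L=[0,q(2^L-1)]$. Call an interval \emph{decided} if $\lfloor\,\cdot\,/2^{L-1}\rfloor$ is constant on it. Then $\mathcal I_0$ is decided and $\mathcal I_L$ is not. So there is a unique $j<L$ such that $\mathcal I_j$ is decided and $\mathcal I_{j+1}$ is not.

We count the triples $(j,X_{j+1},X_j)$ that arise. The interval $\mathcal I_{j+1}$ contains a positive multiple $v$ of $2^{L-1}$, for which there are fewer than $2q$ choices. Then $X_{j+1}\le v/2^{j+1}<X_{j+1}+q$ leaves $q$ choices for $X_{j+1}$, and there are $q+1$ choices for $X_j$. This gives at most $4Lq^3$ triples.

Next, consider $q$ nonnegative integers less than $2^L\le B^J$, with sum $X$. Write them in base $B$, and let $S_i$ be the sum of their $i$-th digits, for $0\le i<J$. When the numbers are added, the carries satisfy $c_0=0$ and $c_{i+1}=\lfloor(S_i+c_i)/B\rfloor$, so they lie in $\{0,\dots,q-1\}$. The $i$-th digit of $X$ is $S_i+c_i-Bc_{i+1}$. Hence $X$ and $c_1,\dots,c_J$ determine the digit sums, and at most $q^J$ vectors of digit sums are compatible with a given $X$. Conversely, the digit sums determine $X$.

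Classify $(g_1,\dots,g_q)$ by $j$, the digit sums of $(\lfloor g_u/2^j\rfloor)_u$, and the digit sums of $(\lfloor g_u/2^{j+1}\rfloor)_u$. There are at most $4Lq^{2J+3}$ classes. Any point satisfying the $2J$ digit-sum equations of a class has the same intervals $\mathcal I_j$ and $\mathcal I_{j+1}$, hence the same index $j$, and so belongs to the class. These equations have the required form. The rounded sum is constant on the class because $\mathcal I_j$ is decided.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
Linnik's theorem \cite{Lin44} states that every residue class coprime to a modulus $Q_0\ge2$ contains a prime of size $Q_0^{O(1)}$. Apply it with $Q_0=2\lambda^2$ to the $\lambda$ classes that are $1$ modulo $2\lambda$. Since $3b\le\lambda$ for large $\lambda$, every $p_u$ is at most $\lambda^{O(1)}$.

Fix $u$, and group the factors of $y(z)$ by symbol. This gives
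\[y(z)^{(u)}=a^{(u)}\prod_{t=1}^k\zeta_t(z_t)\]
for some functions $\zeta_t:[m]\to\mathbb F_{p_u}$. Let one counter be the number of $t$ with $\zeta_t(z_t)=0$. Fix a generator of $\mathbb F_{p_u}^*$. For each bit position $i$, let a further counter be the number of $t$ for which $\zeta_t(z_t)$ is nonzero and the $i$-th bit of its discrete logarithm is $1$. These counters determine whether the product is zero and, if not, its discrete logarithm. So $g_u$ is a function of $d=O(\kappa)$ counters.

Apply Theorem \ref{thm:partition} with $\Delta=\beta^2$. We have $k^2\log m/\Delta^2=\beta^3$, $\log(qdk)=O(\kappa)$, $\sqrt L=O(\beta^2)$ and $\log k=O(\beta)$. Hence $r=O(\beta^2\kappa)$ and $\log T=O(\beta^3\kappa)$. Finally, $r\log(km)$ and $k\log b$ are also $O(\beta^3\kappa)=O(\kappa^{3C+1})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prf}]
Define tables $Y_j:\{0,1\}^j\to R_Q$ by $Y_0=a$ and
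\[Y_j(z,0)=Y_{j-1}(z),\qquad Y_j(z,1)=Y_{j-1}(z)s_j+e_{j,z},\]
with independent $e_{j,z}\sim\chi$. In hybrid $\mathcal H_j$, the table $Y_j$ is uniformly random and the later tables follow this rule. Thus $\mathcal H_0$ is the real process, and $Y_b$ is uniform in $\mathcal H_b$. Given $2^{j-1}$ Ring-LWE challenge pairs, use them as the pairs $(Y_j(z,0),Y_j(z,1))$ and continue by the rule. This produces $\mathcal H_{j-1}$ or $\mathcal H_j$, according to whether the pairs are real or uniform. Choosing $j$ at random, a test on $Y_b$ that distinguishes $\mathcal H_0$ from $\mathcal H_b$ with constant advantage solves Ring-LWE with advantage $\Omega(1/b)\ge1/\lambda$ and overhead $2^{O(b)}$. It remains to construct such a test.

Multiplication by $s_j$ increases the largest coefficient magnitude by a factor of at most $\lambda^2$. By induction, in $\mathcal H_0$ the difference $Y_b(z)-y(z)$ has a representative with coefficients at most $\lambda^{2b}-1$ in magnitude. Since $Q>(2\lambda)^{3b}$, the distance in $\R/\Z$ between $\tau(Y_b(z))$ and $2^{-L}\sum_ug_u(z)$ is at most
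\[\lambda^{2b}/Q+q2^{-L}\le(1+q)2^{-3b}\le2^{-2b}.\]
Let $F'(z)=1$ if $\tau(Y_b(z))\in[0,1/2)$, and $F'(z)=-1$ otherwise. Call $Y_b$ \emph{borderline} if some $\tau(Y_b(z))$ is within $2^{-2b}$ of $0$ or $1/2$. In $\mathcal H_0$, we have $F'=F$ unless $Y_b$ is borderline. In $\mathcal H_b$, the table is borderline with probability at most $2^b(4\cdot2^{-2b}+2/Q)=o(1)$, and $F'$ is within total variation distance $2^b/Q=o(1)$ of uniform.

Now suppose an algorithm accepts $F$ more often than a uniform table by a constant $\delta>0$; the other sign is symmetric. Our test accepts $Y_b$ if it is borderline or if the algorithm accepts $F'$. In $\mathcal H_0$ the test accepts at least as often as the algorithm accepts $F$. In $\mathcal H_b$ it accepts at most $o(1)$ more often than the algorithm accepts a uniform table. Its advantage is therefore $\delta-o(1)$, which contradicts Assumption \ref{ass}.
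\end{proof}

\section{Missing Proofs from Section \ref{sec:smooth}}\label{app:smooth}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
Let $\rho=N^{-5}$ and $X=\|x\|_1+1$, and write $D=D(x)$. Hats denote perturbed quantities. Each first-layer activation changes by at most $\rho X$, and is at most $(N+1)X$ after the change. So each second-layer pre-activation changes by at most
\[N^2\rho X+N(N+1)\rho X+\rho\le4N^2\rho X.\]
Also $X\le kmK+D+1\le2N^2(1+D)$. The change is therefore at most
\begin{equation}\label{eq:error}
8(1+D)/N\le(1+D)/2.
\end{equation}
In particular, a neuron whose unperturbed pre-activation is at most $-1-D$ stays off. This applies to $p_\theta$ and every $p_{e,\theta}$ when $G_\theta(x)\ge1$, because $|P_{e,\theta}|\le\Lambda$. It also applies to $p_{e,\theta}$ when $G_\theta(x)<1$ and $P_e(\pi(x))\ge1$, because then $P_{e,\theta}(x)=P_e(\pi(x))$ and $p_\theta\le2-D$.

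If $F(\pi(x))=1$, then $P_e(\pi(x))\ge1$ for all $e$. Every secret neuron is off, and $\widehat M(x)=\widehat M_0(x)$.

If $F(\pi(x))=-1$, we must show that $\widehat M(x)\le0$. The secret neurons have output weights at most $-1+\rho$. So if no $\hat p_\theta$ is positive, then $\widehat M(x)\le-1+\rho$. Otherwise exactly one $\hat p_\theta$ is positive, and it has $G_\theta(x)<1$. By \eqref{eq:error},
\[0<\hat p_\theta\le2-D+(1+D)/2,\]
so $D<5$ and $\hat p_\theta\le5/2$. Every second-layer pre-activation thus changes by less than $3$. Choose $e$ with $P_e(\pi(x))=0$. Then $p_{e,\theta}=p_\theta+6$, so $\hat p_{e,\theta}\ge\hat p_\theta$ and
\[\widehat M(x)\le-1+\rho+(1+\rho)\hat p_\theta-(1-\rho)\hat p_\theta\le-1+6\rho<0.\]

Finally, if $x$ is good, then $D=0$ and $p_\theta=2$ for some $\theta$. By \eqref{eq:error}, $\hat p_\theta\ge3/2$, and so $\widehat M_0(x)\ge-1-\rho+\frac32(1-\rho)>0$.
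\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Suppose such a learner exists, and choose $C$ as in the proof of Theorem \ref{thm:main}. Let $M$ be the network of Section \ref{sec:smooth}, built from the partition in Lemma \ref{lem:structure}. The learner again runs in time $2^{o(b)}$.

The predictor samples the noise itself. It then knows $\widehat M_0$, which includes the whole first layer and does not depend on $F$. By Proposition \ref{prop:robust}, it can answer each query to $\phi(\widehat M(x))$ exactly by reading the single entry $F(\pi(x))$.

The same proposition gives $\sign(\widehat M(x))=F(\pi(x))$ for all good $x$, and a standard Gaussian $x$ is good with probability $1-o(1)$. Whenever the learner succeeds, we therefore have $\E_x[h(x)F(\pi(x))]\ge2\eps-o(1)$. This contradicts Lemma \ref{lem:predict}, applied with $\xi=x$ and $z(\xi)=\pi(x)$.
\end{proof}

\end{document}
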